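\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{Connectedness of Kazhdan-Lusztig cells in quasi-split affine type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the connectedness conjecture for the Kazhdan-Lusztig cells of shape $(r^a,(r-1)^c,1^b)$ in affine type C, in every rank and for all three quasi-split weight functions. In particular, the conjecture holds for all rectangles and for all shapes with at most three columns.
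\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The connectedness conjecture}
Kazhdan and Lusztig \cite{KL} partitioned every Coxeter group into left, right, and two-sided \emph{cells}, and Lusztig \cite{L03} extended the construction to groups with a weight function. The definition goes through the Hecke algebra, and it says little about how a cell sits in the Cayley graph. A set is \emph{left-connected} if one can travel between any two of its elements, without leaving the set, by multiplying on the left by simple reflections. \emph{Right-connected} and \emph{two-sided-connected} sets are defined in the same way. Lusztig conjectured \cite{Asai} that the left cells of an affine Weyl group are left-connected. The same is expected with unequal parameters, where Guilhot \cite{Guilhot} verified it in rank $2$.

\subsection{Affine type A}
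Shi \cite{S86} proved the conjecture for the affine symmetric group $\widetilde S_N$. Here each element has a \emph{shape}, which is a partition of $N$. The two-sided cells correspond to shapes \cite{S86, L85}, and the one-sided cells correspond to tabloids \cite{S86, CPY}. Descriptions this complete are not available in the other infinite families; see the introduction of \cite{Parkinson} for a recent survey.

\subsection{Quasi-split affine type C}
Let $W$ be the subgroup of $\widetilde S_N$ fixed by a reflection of the Dynkin diagram. It is an affine Weyl group of type $\widetilde C_n$, and the length function of $\widetilde S_N$ restricts to a weight function on it. The weights of the simple reflections are
\[
(1,2,\dots,2,1), \qquad (3,2,\dots,2,1), \qquad\text{or}\qquad (3,2,\dots,2,3),
\]
according as $N=2n$, $2n+1$, or $2n+2$. These are the \emph{quasi-split} weight functions. A left cell of $W$ is the fixed-point set of a left cell of $\widetilde S_N$, so it has a shape. However, the fixed points of a connected set need not form a connected set, and Shi's theorem does not carry over.

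The closest earlier work is that of Shi \cite{S14, S15} and of Huang and Shi \cite{HS}, who study the conjecture in this setting by listing cells explicitly. For one or another of the weight functions, they treat hooks, two-row shapes, the shapes $(h,2,1^b)$, and all shapes in small rank.

\subsection{Summary of results}
Call a partition \emph{almost balanced} if any two of its parts that exceed $1$ differ by at most $1$. These are the partitions $(r^a,(r-1)^c,1^b)$.

\begin{thm}
\label{thm:main}
Let $W$ be of type $\widetilde C_n$, $n\geqslant 2$, with any of the three quasi-split weight functions, and let $\lambda$ be almost balanced. Then the left cells of $W$ of shape $\lambda$ are left-connected, the right cells of shape $\lambda$ are right-connected, and the two-sided cells of shape $\lambda$ are two-sided-connected.
\end{thm}

The theorem covers about $N^2/4$ shapes for each $N$, whereas the families listed above contain $O(N)$. Among them are all hooks, all rectangles, and all shapes with at most three columns. We do not settle the conjecture for the remaining shapes (see Remark~\ref{rmk:limit}), nor do we treat equal parameters.

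We never list the elements of a cell. Instead, we attach to each element certain tabloids of composition shape, its \emph{layerings}. Two elements of $W$ that share a layering are connected (Lemma~\ref{lem:sharing}), and a right cell has exactly one layering for each ordering of the parts of $\lambda$ (Proposition~\ref{prop:unique}). This reduces the problem to the connectedness of a finite graph of tabloids. Pulling antichains apart, as we do in Lemma~\ref{lem:sharing}, is in the spirit of Shi's raising operations \cite{S86}.

Section~\ref{sec:background} fixes notation and states the results we quote, and Section~\ref{sec:layerings} develops layerings. In Section~\ref{sec:splitting} we remove repeated parts of $\lambda$ two at a time. Section~\ref{sec:core} deals with the parts that remain and completes the proof.

\section{Background}
\label{sec:background}

\subsection{Words}
Fix $N$. A set $M\subseteq\Z$ is \emph{periodic} if $M+N=M$. We identify such a set with its collection of residue classes $\ol x=x+N\Z$, and write $\abs M$ for the number of classes. We abbreviate $M\smallsetminus\ol x$ to $M-x$ and $M\cup\ol x$ to $M+x$.

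A \emph{word} on $M$ is a listing of $M$ as a bi-infinite sequence, taken up to a shift of indices, in which advancing $\abs M$ places adds $N$ to the letter. Words on $\Z$ are the same as elements of $\widetilde S_N$, written $[w(1),\dots,w(N)]$ in window notation. By relabeling, words on $M$ are the same as elements of $\widetilde S_{\abs M}$. A word restricts to a word on any periodic subset. \emph{Whenever we move a letter, we move all of its translates in the same way.}

A letter $x$ lies \emph{above} a letter $y$ if $x>y$ and $x$ precedes $y$; the pair $(x,y)$ is then an \emph{inversion}. Containment of inversion sets is the right weak order $\leqslant$. Any two words with a common upper bound have a join \cite[Ch.~3]{BB}.

Fix an integer $\varepsilon$ and let $\iota(x)=\varepsilon-x$. The \emph{mirror} $w^*$ of a word $w$ is obtained by reversing it and applying $\iota$ to each letter, and $w$ is \emph{symmetric} if $w^*=w$. On $\widetilde S_N$, the map $w\mapsto w^*$ is a reflection of the Dynkin diagram, and all reflections arise in this way. Thus $W$ is the set of symmetric words on $\Z$. Its simple reflections are the longest elements of the subgroups $\langle s,s^*\rangle$, with $s$ simple in $\widetilde S_N$.

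If $w<z$ are both in $W$, then the left descent set of $w^{-1}z$ is nonempty and stable under $*$. So $w<wt\leqslant z$ for some simple reflection $t$ of $W$. Repeating, we see that
\begin{equation}
\label{eq:path}
\text{$w$ is joined to $z$ by a path in the right Cayley graph of $W$ that lies in $[w,z]$.}
\end{equation}

\subsection{Shapes and cells}
The \emph{Shi poset} $P(w)$ of a word $w$ on $M$ is the set of classes in $M$, with $p\succ q$ if some letter in $p$ lies above some letter in $q$. By Greene's theorem \cite{Greene}, there is a partition $\lambda$, the \emph{shape} of $w$, with the following properties for every $j$:
\begin{itemize}
\item the largest union of $j$ antichains has $\lambda_1+\dots+\lambda_j$ elements, and
\item the largest union of $j$ chains has $\lambda'_1+\dots+\lambda'_j$ elements.
\end{itemize}
(This is the conjugate of the convention in \cite{S86}.) Going up in the weak order weakly lowers the shape in dominance order. If $w$ is symmetric, then $\iota$ is an anti-automorphism of $P(w)$.

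\begin{thm}[{\cite{S86}, \cite{L85}, \cite[Cor.~1.9]{L87}}]
\label{thm:typeA}
Two elements of $\widetilde S_N$ lie in the same two-sided cell if and only if they have the same shape. If $w\leqslant z$ have the same shape, then they lie in the same right cell. The number of right cells of shape $\lambda$ is $N!/\prod_i\lambda_i!$.
\end{thm}

\begin{thm}[{\cite[Chs.~16 and 18]{L03}}]
\label{thm:fold}
Two elements of $W$ lie in the same right (resp.\ left) cell of $W$ if and only if they lie in the same right (resp.\ left) cell of $\widetilde S_N$. If $x,y$ lie in the same two-sided cell of $W$, then the left cell of $x$ meets the right cell of $y$.
\end{thm}

\subsection{Stacks}
\label{sec:stacks}
Let $u_1,\dots,u_m$ be words on disjoint periodic sets. Choose real numbers $\theta(x)$ that increase along each $u_i$ and satisfy $\theta(x+N)=\theta(x)+N$. Give each letter $x$ of $u_i$ the value $\theta(x)+iR$, where $R$ is large and generic, and list all the letters by increasing value. We call the result a \emph{stack} of $u_1,\dots,u_m$.

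Since $\theta(x)-x$ is bounded, the Shi poset of a stack is the ordinal sum of the $P(u_i)$, with $P(u_1)$ on top. Its shape is therefore the union of the shapes of the $u_i$. Any given pair $x>y$, with $x$ in an earlier word than $y$, is an inversion once $R$ is large enough. If $u_{m+1-i}=u_i^*$ for all $i$, then we may choose $\theta(\iota x)=-\theta(x)$, and the stack is symmetric.

\section{Layerings}
\label{sec:layerings}

The main result of this section is Proposition~\ref{prop:unique}, which describes the layerings that occur in a right cell.

\subsection{Definition and basic properties}

\begin{defn}
Suppose $w$ is a word on $M$ whose shape $\lambda$ has $m$ parts. A \emph{layering} of $w$ is an ordered partition $L=(L_1,\dots,L_m)$ of the classes in $M$ such that
\begin{itemize}
\item the \emph{type} $(\abs{L_1},\dots,\abs{L_m})$ is a rearrangement of $\lambda$, and
\item if $p\succ q$, then $p$ lies in an earlier block than $q$.
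\end{itemize}
A block is \emph{thick} if it is not a singleton. The \emph{mirror} of $L$ is $L^*=(\iota L_m,\dots,\iota L_1)$, which is a layering of $w^*$.
\end{defn}

The blocks are antichains, and $\lambda'_1+\dots+\lambda'_j=\sum_i\min(j,\abs{L_i})$. This gives two facts that we use throughout.
\begin{enumerate}
\item[(L1)] Any word whose Shi poset satisfies the second condition for $L$ has shape at least $\lambda$ in dominance order. The shape is exactly $\lambda$ if, for each $j$, some $j$ chains cover $\lambda'_1+\dots+\lambda'_j$ elements.
\item[(L2)] If $L$ is a layering of $w$, then a largest union of $j$ chains contains exactly $\min(j,\abs{L_i})$ elements of $L_i$. In particular, a longest chain has the form $z_1\succ\dots\succ z_m$ with $z_i\in L_i$.
\end{enumerate}

\begin{lemma}
\label{lem:sharing}
Suppose $w$ and $w'$ are words of shape $\lambda$ with a common layering. Then their join exists, has shape $\lambda$, and has every layering that is common to $w$ and $w'$. If they are words on $\Z$, then they lie in the same right cell. If moreover $w,w'\in W$, then they are joined by a path in their right cell of $W$.
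\end{lemma}
\begin{proof}
Let $L$ be a common layering, and let $y$ be a stack of the increasing words on $L_1,\dots,L_m$. Up to translation, $w$ and $w'$ have finitely many inversions, so for large $R$ we have $w,w'\leqslant y$. Thus the join $z$ exists, and $w\leqslant z\leqslant y$. Both $w$ and $y$ have shape $\lambda$, so $z$ does too. Since $z\leqslant y$, it has the layering $L$.

By Theorem~\ref{thm:typeA}, the intervals $[w,z]$ and $[w',z]$ lie in a single right cell. If $w$ and $w'$ are symmetric then so is $z$, and the last claim follows from \eqref{eq:path} and Theorem~\ref{thm:fold}.
\end{proof}

\subsection{Potentials}
\label{sec:potentials}
From here through Section~\ref{sec:core}, $\lambda$ is almost balanced unless we say otherwise. Write $\lambda=(\mu,1^b)$, where $\mu$ consists of the $k$ parts that exceed $1$. Put $D=\mu_1+\dots+\mu_k$ and $m=k+b$.

Let $w$ have shape $\lambda$, and suppose that $k$ disjoint antichains of $P(w)$ cover $D$ elements. Their sizes form a partition of $D$ with at most $k$ parts that is dominated by $\mu$. As $\mu$ is the smallest such partition, \emph{the sizes are the parts of $\mu$}. The $b$ uncovered elements form a chain, since $k+1$ antichains cover at most $D+1$ elements.

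We record such families by integer functions, as in Frank's treatment \cite{Frank} of the Greene-Kleitman theorem.

\begin{defn}
A \emph{potential} for $w$ is a function $\psi\colon P(w)\to\{0,1,\dots,2k\}$ such that $p\succ q$ implies $\psi(p)\leqslant\psi(q)$, with equality only if the common value is even. It is \emph{optimal} if it takes odd values at $D$ elements.
\end{defn}

The $k$ odd fibers of a potential are antichains, so no potential takes odd values at more than $D$ elements.

\begin{lemma}
\label{lem:exists}
The layerings of $w$ are in bijection with its optimal potentials. At least one exists.
\end{lemma}
\begin{proof}
Given a layering, let $\psi(p)$ be twice the number of thick blocks before the block of $p$, plus $1$ if the block of $p$ is thick. Conversely, given an optimal potential, list its fibers in order, and break the even ones into singletons along the chain of uncovered elements. By the preceding discussion, the result is a layering. The two constructions are inverse to each other.

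For existence, let $U$ be a union of $k$ antichains with $\abs U=D$. Let $\delta(p)$ be the largest size of a chain in $U$ all of whose elements are $\succeq p$. Put $\psi(p)=2\delta(p)-1$ for $p\in U$ and $\psi(p)=2\delta(p)$ otherwise. If $p\succ q$ then $\delta(p)\leqslant\delta(q)$, strictly so when $q\in U$. Hence $\psi$ is an optimal potential.
\end{proof}

\subsection{Swaps}
Let $X,Y$ be disjoint periodic sets of different sizes. Read $X\cup Y$ in increasing order, with the integers in $Y$ as opening brackets and those in $X$ as closing brackets, and match the brackets as usual. The unmatched integers all belong to the larger set, and they form $\bigl\lvert\abs X-\abs Y\bigr\rvert$ classes. The \emph{swap} of $(X,Y)$ is the pair $(X',Y')$ obtained by transferring the unmatched integers to the other set. Thus $\abs{X'}=\abs Y$ and $\abs{Y'}=\abs X$.

This is the bracketing rule of Lascoux and Sch\"utzenberger \cite{LS}, also known as the combinatorial $R$-matrix. It is used in \cite{CFKLY} to describe how a reflection of the Dynkin diagram acts on tabloids.

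\begin{lemma}
\label{lem:swap}
Some word on $X\cup Y$ has both $(X,Y)$ and $(X',Y')$ as layerings.
\end{lemma}
\begin{proof}
The unmatched integers cut $X\cup Y$ into finite intervals, and each matched pair lies in one of them. Starting from the increasing word, rearrange each interval by listing first its elements of $X$ and then its elements of $Y$, both in increasing order. Every inversion now goes from a matched element of $X$ to a matched element of $Y$, and every matched pair is an inversion. So the Shi poset is covered by $\max(\abs X,\abs Y)$ chains. The claim follows from (L1).
\end{proof}

By a \emph{layering of a right cell} we mean a layering of one of its elements.

\begin{prop}
\label{prop:unique}
Let $\Phi$ be a right cell of $\widetilde S_N$ of shape $\lambda$. Swapping two adjacent blocks of different sizes in a layering of $\Phi$ gives another layering of $\Phi$. For each rearrangement $\tau$ of $\lambda$, the cell $\Phi$ has exactly one layering of type $\tau$.
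\end{prop}
\begin{proof}
Every ordered partition $L$ of type $\tau$ is a layering of a stack of increasing words. By Lemma~\ref{lem:sharing}, it is a layering of exactly one right cell. Stacking the word of Lemma~\ref{lem:swap} with increasing words on the other blocks shows that a swap does not change this cell.

By Lemma~\ref{lem:exists}, every right cell of shape $\lambda$ has a layering, and by swapping it has one of type $\tau$. So the map from ordered partitions of type $\tau$ to right cells of shape $\lambda$ is surjective. Both sets have $N!/\prod_i\lambda_i!$ elements, so it is a bijection.
\end{proof}

\section{Splitting off repeated parts}
\label{sec:splitting}

In this section $M$ is stable under $\iota$, and $\lambda$ is a partition of $\abs M$.

\begin{defn}
A layering is \emph{admissible} if it is a layering of a symmetric word on $M$ of shape $\lambda$. Two admissible layerings are \emph{linked} if they are joined by a sequence in which any two consecutive terms are layerings of one symmetric word.
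\end{defn}

By Lemma~\ref{lem:sharing}, two elements of $W$ with linked layerings are joined by a path in a right cell. Our goal in this section is Proposition~\ref{prop:split}, which links every admissible layering to one that is as symmetric as $\lambda$ permits. In general this requires changing the word.

\begin{ex}
\label{ex:stuck}
Let $N=9$ and $\varepsilon=7$. The word $[6,4,5,2,3,1,9,8,7]$ is symmetric and has shape $(3,3,2,1)$. Its only layerings are
\[
(\{6\},\{4,5,9\},\{2,3,8\},\{1,7\}) \qquad\text{and}\qquad (\{6,9\},\{4,5,8\},\{2,3,7\},\{1\}).
\]
In neither is the last block the mirror image of the first. The symmetric word $[4,6,5,2,1,3,9,8,7]$ shares both of these layerings. It also has the layering $(\{4,6,9\},\{5\},\{2,8\},\{1,3,7\})$, whose outer blocks are mirror images.
\end{ex}

\subsection{Central layerings}
Let $w$ be symmetric. If $L$ has potential $\psi$, then $L^*$ has potential $\psi^*(p)=2k-\psi(\iota p)$. We say that $L$ is \emph{central} if
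\[
\psi\leqslant\psi^*\leqslant\psi+2.
\]
The next lemma rests on the lattice structure found by Greene and Kleitman \cite{GK}, in the translated form familiar from discrete convex analysis \cite{Murota}.

\begin{lemma}
\label{lem:central}
A symmetric word $w$ of shape $\lambda$ has a central layering. If $w$ has a layering whose first and last blocks are thick, then it has a central one with this property.
\end{lemma}
\begin{proof}
Let $\varphi,\varphi'$ be optimal potentials and let $e\geqslant0$ be even. The order condition on a potential is preserved by adding an even constant and by taking pointwise minima and maxima. Hence $\min(\varphi',\varphi+e)$ and $\max(\varphi,\varphi'-e)$ are potentials. At each element, their values are either $\varphi',\varphi$ or $\varphi+e,\varphi'-e$. Together they take $2D$ odd values, so both are optimal.

Begin with $\psi=\min(\varphi,\varphi^*)$, so that $\psi^*=\max(\varphi,\varphi^*)$. Suppose that the maximum $\Delta$ of $\psi^*-\psi$ is at least $3$. Let $e\geqslant 2$ be the even one of $\Delta-1$ and $\Delta-2$. Replace $\psi$ by $\max(\psi,\psi^*-e)$, whose mirror is $\min(\psi^*,\psi+e)$. A value $d$ of $\psi^*-\psi$ is unchanged if $d\leqslant e$, and otherwise it becomes $2e-d$, which lies in $[0,e]$. So $\Delta$ decreases, and we eventually reach a central layering.

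Its potential lies between $\min(\varphi,\varphi^*)$ and $\max(\varphi,\varphi^*)$. It therefore avoids the values $0$ and $2k$ if $\varphi$ does, which is the second claim.
\end{proof}

\subsection{Two ways to change the word}

\begin{lemma}
\label{lem:first move}
Suppose $L=(F,\{\ol z\},\dots,\{\ol{z'}\},F')$ is admissible and has $m\geqslant4$ blocks. Then $L$ is linked to a layering whose first and last blocks are singletons.
\end{lemma}
\begin{proof}
Let $w$ be a symmetric word with layering $L$. By (L2), $\ol z$ is the second element of every longest chain and $\ol{z'}$ is the next-to-last, so $\ol{z'}=\iota\ol z$.

All the letters above $z$ belong to $F$. Let $u$ be the first of them, and move $z$ left to the place immediately after $u$. The letters it passes are of two kinds: elements of $F$, which exceed $u$, and elements of later blocks, which are less than $z$. So the new word respects $L$, and $u$ is the only letter above $z$.

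We check that the shape is unchanged. By (L1), it suffices to replace any family of disjoint chains in $P(w)$ by one of the same size, covering as many elements, in the new poset. There is something to do only if one chain begins $\ol{u'}\succ\ol z$, with $u'$ above $z$ and $\ol{u'}\neq\ol u$. Note that $u<u'$. If $\ol u$ is unused or forms a chain by itself, exchange the roles of $\ol u$ and $\ol{u'}$. Otherwise another chain begins $\ol u\succ\ol y$, with $u$ above $y$, and there are two cases.
\begin{itemize}
\item If $y$ follows $z$ in $w$, then $u'$ lies above $y$. Again exchange $\ol u$ and $\ol{u'}$.
\item If $y$ precedes $z$ in $w$, then $y<z$, and $z$ lies above $y$ in the new word. Delete $\ol z$ from its chain and insert it between $\ol u$ and $\ol y$.
\end{itemize}

The move did not alter the relative order of the letters in $F'+\iota z$. So the mirror image of the argument applies to the new word, and we may move $\iota z$ to the place immediately before $\iota u$. The result is obtained from $w$ by deleting two classes and reinserting them in mirror positions, so it is symmetric. It has the layering $L$, and it also has the layering
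\[
(\{\ol u\},\ F-u+z,\ \dots,\ F'-\iota u+\iota z,\ \{\iota\ol u\}). \qedhere
\]
\end{proof}

The second move is the one made in Example~\ref{ex:stuck}.

\begin{lemma}
\label{lem:second move}
Suppose $b=1$ and $\lambda$ has a repeated part. Let $L=(\{\ol t\},A,\dots)$ be a central layering of a symmetric word $w$. Then $L$ is linked to a layering whose first and last blocks are thick.
\end{lemma}
\begin{proof}
We have $m\geqslant3$, and all blocks after the first are thick. If $\ol t\succ\ol x$ for only one class $\ol x$ in $A$, then $(A-x+t,\{\ol x\},L_3,\dots,L_m)$ is the required layering. So assume that there are at least two such classes.

Let $F$ be the first block of $L^*$. It is thick, and it contains $\ol t$ by (L2). Since $\psi\leqslant\psi^*$, we have $F-t\subseteq A$, and no class of $F$ is below $\ol t$. Thus $\abs A\geqslant\abs F+1$. As $\lambda$ is almost balanced, it follows that $\abs A=r:=\lambda_1$, that $\abs F=r-1\geqslant2$, and that exactly two classes of $A$ are below $\ol t$. Since $\psi^*\leqslant\psi+2$, both lie in the second block of $L^*$. Since $\lambda$ has a repeated part, it is not $(r,r-1,1)$, and so $m\geqslant4$.

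The letters of $A$ appear in $w$ in increasing order, and those below $t$ are consecutive among them. As $r\geqslant3$, there are exactly two such letters, say $x'<x$. Only translates of $t$ can lie above a letter of $A$, so $t$ is the only letter above $x'$ or $x$.

Every letter $y\neq x'$ that occurs between $t$ and $x$ is less than $x'$. Indeed, if $y$ precedes $x'$, this holds because $y$ is not above $x'$. If $y$ follows $x'$, then $y<x$ because $y$ is not above $x$. Moreover, $x'<y<x$ would make $A+y$ an antichain of size $r+1$.

Move $x$ left to the place immediately after $x'$, and then move $t$ right to the place between them, producing the factor $x',t,x$. The first move creates only inversions $(x,y)$ for which $(x',y)$ is already an inversion. The second move only destroys inversions, all of the form $(t,y)$. The classes $\ol x$ and $\ol{x'}$ share a block of $L$ and a block of $L^*$, so the new word respects both $L$ and $L^*$.

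To see that the shape is unchanged, take $j\leqslant r$ disjoint chains in $P(w)$ with the largest possible union. By (L2), one of them contains $\ol t$ and each meets $A$. So one chain begins $\ol t\succ\ol x$ or $\ol t\succ\ol{x'}$. In the first case the family survives. In the second case, if $\ol x$ is unused, we replace $\ol{x'}$ by $\ol x$; this is allowed, because every letter below $x'$ is now below $x$. If $\ol x$ is used, then it begins its chain, and we transfer $\ol t$ to that chain. Since $r$ chains cover all of $P(w)$, this accounts for every $j$, and (L1) applies.

The block $\iota A$ is the $(m-1)$-st block of $L^*$, and $m\geqslant4$. So $\ol x,\ol{x'},\ol t$ are not in $\iota A+\iota t$, and the relative order of the letters of that set has not changed. We may therefore apply the mirror image of the argument to the new word, producing the factor $\iota x,\iota t,\iota x'$. This does not move any letter of $A+t$. The resulting word is symmetric and has the layering $L$. In it, $\ol x$ is the only class of $A$ below $\ol t$, so the first paragraph finishes the proof.
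\end{proof}

\subsection{Split layerings}

\begin{prop}
\label{prop:cut}
If $\lambda$ has a repeated part, then every admissible layering is linked to one of the form $(T,\dots,\iota T)$.
\end{prop}
\begin{proof}
A layering of a symmetric word whose first and last blocks are singletons has this form, because by (L2) those blocks are the top and the bottom of every longest chain.

By Lemma~\ref{lem:central}, we may start from a central layering $L$, with potential $\psi$. If its last block is a singleton, then $\psi$ takes the value $2k$. Hence so does $\psi^*$, which means that the first block of $L$ is a singleton too. So we may assume that the last block is thick.

\textbf{Case 1: the first block is thick.} Here $k\geqslant2$, and the first block is $T=\psi^{-1}(1)$.

Suppose $k\geqslant3$. Define $\chi$ to be $1$ on $T$ and to agree with $\psi^*$ elsewhere. The elements of $T$ are maximal, and $\psi^*\geqslant\psi\geqslant2$ off $T$, so $\chi$ is a potential. It is odd wherever $\psi^*$ is, so it is optimal. On $T$ we have $\psi^*\leqslant3<2k-1$. Hence the layering of $\chi$ has first block $T$ and the same last block as $L^*$, namely $\iota T$.

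Suppose $k=2$. Since $\psi\leqslant\psi^*$, the first block $\iota L_m$ of $L^*$ is contained in $T$. If $\mu_1=\mu_2$, the two are equal and we are done. Otherwise the repeated part is $1$, so $m\geqslant4$ and all the inner blocks are singletons. Then Lemma~\ref{lem:first move} applies.

\textbf{Case 2: the first block is a singleton and $b=1$.} Lemmas~\ref{lem:second move} and~\ref{lem:central} reduce this to Case 1.

\textbf{Case 3: the first block is a singleton and $b\geqslant2$.} Let $f(p)$ and $f^*(p)$ be the indices of the blocks containing $p$ in $L$ and in $L^*$. Fix a longest chain $z_1\succ\dots\succ z_m$, so that $f(z_i)=f^*(z_i)=i$. Let $j>1$ be the least index such that the $j$-th block of $L$ or of $L^*$ is a singleton. Since $b\geqslant 2$ and $L_m$ is thick, $j<m$.

Before the $j$-th block, $L$ has $j-2$ thick blocks and $L^*$ has $j-1$. If the $j$-th block of $L^*$ were thick, we would have $\psi(z_j)=2j-4$ and $\psi^*(z_j)=2j-1$, contrary to centrality. So that block is the singleton $\{z_j\}$.

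Let $X=\{p: f(p)<j\}$ and $Y=\{p: f^*(p)>j\}$. We have $z_1\notin Y$. Every other element of $X$ has $\psi\leqslant2j-5$, whereas every element of $Y$ has $\psi^*\geqslant2j-2$. So $X$ and $Y$ are disjoint.

Let $Z$ be the complement of $X\cup Y$. It contains $z_j$. Any other $p\in Z$ has $f^*(p)<j\leqslant f(p)$, so it is incomparable with $z_j$. It is also off the chosen chain, so it lies in a thick block of $L$. Therefore
\[
2j-3\leqslant\psi(p)\leqslant\psi^*(p)\leqslant2j-3.
\]
All such $p$ lie in one block of $L$, and so $Z$ is an antichain.

Now list the first $j-1$ blocks of $L$, then $Z$, then the last $m-j$ blocks of $L^*$. This ordered partition respects the poset, because $X$ is closed upward and $Y$ is closed downward. Its first block is a singleton, and so are $b-1$ of its last $m-j$ blocks, including the last one. The other $k$ blocks cover $D$ elements, so by Section~\ref{sec:potentials} their sizes are the parts of $\mu$. Thus we have a layering with singletons at both ends.
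\end{proof}

\begin{defn}
A layering is \emph{split} if it has the form
\[
(T_1,\dots,T_p,\ K,\ \iota T_p,\dots,\iota T_1),
\]
where $\abs{T_1}\geqslant\dots\geqslant\abs{T_p}$ and $K$ is an admissible layering of the remaining classes whose blocks have distinct sizes. We call $K$ its \emph{core}; it may be empty.
\end{defn}

The sizes $\abs{T_i}$ are determined by $\lambda$. Symmetric stacks show that if $K$ and $K'$ are linked, then they remain linked after we surround both by the same mirror pairs of blocks.

\begin{prop}
\label{prop:split}
Every admissible layering is linked to a split layering.
\end{prop}
\begin{proof}
We induct on $\abs M$. If $\lambda$ has distinct parts, there is nothing to prove. Otherwise, by Proposition~\ref{prop:cut}, we may assume that the layering is $(T,L',\iota T)$.

Restrict a symmetric word with this layering to $M\smallsetminus(T\cup\iota T)$. The restriction is symmetric, and its shape $\nu$ dominates the sorted type of $L'$. On the other hand, $\lambda$ dominates the union of $\nu$ with two parts equal to $\abs T$. So $\nu$ is the sorted type of $L'$, and $L'$ is admissible. As $\nu$ is almost balanced, $L'$ is linked to a split layering by induction.

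This gives a layering of the desired form, except that the $T_i$ may be out of order. To reorder two adjacent ones, take the word of Lemma~\ref{lem:swap} on $T_i\cup T_{i+1}$. Form a symmetric stack from this word, its mirror, a symmetric word for the core, and increasing words on the other blocks. The stack has both the given layering and the one in which $(T_i,T_{i+1})$ and its mirror image have been swapped.
\end{proof}

\section{Cores}
\label{sec:core}

It remains to compare two split layerings of the same right cell. An almost balanced partition with distinct parts either has at most two parts or is $(r,r-1,1)$ with $r\geqslant3$. Only the last case needs work.

\subsection{Linking the cores}

\begin{prop}
\label{prop:core}
Any two split layerings of a right cell $\Phi$ of $\widetilde S_N$ are linked.
\end{prop}
\begin{proof}
By swaps within the core of the first layering, we can give it the type of the second. By Proposition~\ref{prop:unique}, it then equals the second. So the two have the same blocks $T_i$, and their cores are layerings of the same set $M$.

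For each ordering $\tau$ of the block sizes of the core, let $K_\tau$ be the unique ordered partition of $M$ of type $\tau$ that, surrounded by the $T_i$ and $\iota T_i$, is a layering of $\Phi$. The $K_\tau$ are related to each other by swaps. Since $\Phi$ contains a symmetric word, it is stable under $*$. Hence $K_\tau^*=K_{\tau^{\mathrm{rev}}}$, where $\tau^{\mathrm{rev}}$ is the reverse of $\tau$.

We must show that any two admissible $K_\tau$ and $K_{\tau'}$ are linked. This is clear if $\tau'$ is $\tau$ or $\tau^{\mathrm{rev}}$. So we may assume that the sizes are $r,r-1,1$ and that $\tau$ and $\tau'$ have different middle entries. We will find a symmetric word on $M$ that has all six $K_\tau$ as layerings.

Write $K_{(1,r,r-1)}=(\{\ol t\},A,B)$, and let $\ol v$ be the unmatched class of $A$ in the swap of $(A,B)$. Define four integers as follows:
\begin{itemize}
\item $x$ is the largest element of $A$ less than $t$, and $y$ is the largest element of $B$ less than $x$;
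\item $x'$ is the largest element of $A-v$ less than $t$, and $y'$ is the largest element of $B+v$ less than $x'$.
\end{itemize}
Performing the swaps gives
\begin{align*}
K_{(r,1,r-1)}&=(A-x+t,\ \{\ol x\},\ B),\\
K_{(r,r-1,1)}&=(A-x+t,\ B-y+x,\ \{\ol y\}),\\
K_{(1,r-1,r)}&=(\{\ol t\},\ A-v,\ B+v),\\
K_{(r-1,1,r)}&=(A-v-x'+t,\ \{\ol{x'}\},\ B+v),\\
K_{(r-1,r,1)}&=(A-v-x'+t,\ B+v-y'+x',\ \{\ol{y'}\}).
\end{align*}

If $K_\tau$ is admissible, then by (L2) the middle blocks of $K_\tau$ and $K_{\tau^{\mathrm{rev}}}$ intersect. One of $\tau,\tau'$ has middle entry $1$ or $r-1$, and in either case this forces $\ol v\neq\ol x$. Hence $x'=x$. The mirror relations give $\ol y=\iota\ol t=\ol{y'}$, and so $y'=y$. In particular,
\begin{equation}
\label{eq:gaps}
\text{no element of $A$ lies in $(x,t)$, and no element of $B+v$ lies in $(y,x)$.}
\end{equation}

Put $U=A-x-v$ and $V=B-y$, each of size $r-2$. In all six layerings, $\ol t,\ol x,\ol y$ lie in blocks $1,2,3$. The other classes lie in the following blocks.
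\[
\begin{array}{c|cc|cc|cc}
 & (1,r,r-1) & (r-1,r,1) & (1,r-1,r) & (r,r-1,1) & (r,1,r-1) & (r-1,1,r)\\ \hline
U & 2 & 1 & 2 & 1 & 1 & 1\\
V & 3 & 2 & 3 & 2 & 3 & 3\\
\ol v & 2 & 2 & 3 & 1 & 1 & 3
\end{array}
\]
So the relations that respect all six layerings are
\begin{equation}
\label{eq:allowed}
\ol t\succ\ol x,\qquad \ol x\succ\ol y,\qquad \ol t\succ\ol y,\qquad \ol t\succ V,\qquad U\succ\ol y,\qquad U\succ V,
\end{equation}
where a set stands for any of its classes. These are also the only relations that respect both layerings with middle entry $r-1$. Thus, if one of those two is admissible, a symmetric word that has it has all six.

Otherwise the middle entries of $\tau$ and $\tau'$ are $r$ and $1$. Take a symmetric word with the layerings $K_{(1,r,r-1)}$ and $K_{(r-1,r,1)}$, and delete the classes $\ol t$ and $\ol y$. By the table, all the remaining relations go from $U$ to $V$. In particular, $\ol x$ and $\ol v$ are incomparable with everything. There is no antichain of size $r+1$, so by Dilworth's theorem $U\cup V$ is a union of $r-2$ chains of size $2$.

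The letter $x$ is now preceded exactly by the smaller letters. Reinsert $t$ immediately before $x$ and $y$ immediately after it. Each new inversion involves two of the classes $\ol t,\ol x,\ol y$, or is a translate of $(t,z)$ with $x<z<t$, or is a translate of $(z,y)$ with $y<z<x$. By \eqref{eq:gaps}, all the resulting relations are among those in \eqref{eq:allowed}.

The Shi poset of the new word $u$ is the disjoint union of the chain $\ol t\succ\ol x\succ\ol y$, of $r-2$ chains of size $2$, and of $\{\ol v\}$. By (L1), $u$ has shape $(r,r-1,1)$ and has all six layerings. The same is true of $u^*$. By Lemma~\ref{lem:sharing}, the join of $u$ and $u^*$ is a symmetric word with all six layerings.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
Suppose $w$ and $w'$ lie in the same right cell of $W$, of shape $\lambda$. By Theorem~\ref{thm:fold}, they lie in a common right cell $\Phi$ of $\widetilde S_N$. Each has a layering by Lemma~\ref{lem:exists}, and by Proposition~\ref{prop:split} these layerings are linked to split ones. By Lemma~\ref{lem:sharing}, the split layerings are again layerings of $\Phi$, so by Proposition~\ref{prop:core} they are linked to each other.

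Thus there is a sequence of elements of $W$ from $w$ to $w'$ in which consecutive terms share a layering. Lemma~\ref{lem:sharing} turns it into a path in the right cell. So right cells of shape $\lambda$ are right-connected.

Inversion preserves shapes and exchanges right cells with left cells, which gives the statement for left cells. The statement for two-sided cells then follows from the last sentence of Theorem~\ref{thm:fold}.
\end{proof}

\begin{rmk}
\label{rmk:limit}
Lemmas~\ref{lem:sharing} and~\ref{lem:swap} hold for all shapes. The first obstacle to extending the argument is that layerings need not exist. For $N=6$ and $\varepsilon=1$, the symmetric word $[2,3,6,1,4,5]$ has shape $(4,2)$. Its only antichain of size $4$ is $\{2,3,4,5\}$, and the complement $\{1,6\}$ is a chain, so the word has no layering.
\end{rmk}

\end{document}
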